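\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Oy}{{\mathcal O}}
\newcommand{\Df}{{\mathcal D}_{f}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\px}{\partial_{x}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}

\title[A short proof of the classification of up-diffeomorphisms]
{A short proof of the formal classification of unipotent parameterized diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 37F75, 32H02, 32S65, 32A05}
\maketitle

\section*{Abstract}
We give a short proof of Rib\'on's theorem classifying unfoldings of tangent to the
identity germs up to special formal conjugation. The invariant is an explicit
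meromorphic $1$-form modulo exact forms, and one differentiation formula shows both
that it is invariant and that it is complete. We also compute the space of
non-residual invariants. Finally we prove that the accompanying reduction of arbitrary
formal conjugations to special ones holds generically, and always for one parameter,
but fails in general for two or more parameters.

\section{Introduction}
Write $y=(x_{1},\hdots,x_{n})$, $\Oy=\C\{y\}$, $R=\C\{x,y\}$ and $\hat{R}=\C[[x,y]]$.
A prime stands for $\px=\partial/\partial x$. A {\it unipotent parameterized
diffeomorphism}, or up-diffeomorphism, is a germ at $0 \in \C^{n+1}$ of the form
\[ \varphi(x,y)=(x+f_{\varphi}(x,y),y), \qquad f_{\varphi} \in R, \quad
f_{\varphi}(0)=f_{\varphi}'(0)=0 . \]

For $n=0$ the theory is classical. The formal class is determined by the order of
$f_{\varphi}$ and a residue, and the analytic class also involves the \'Ecalle--Voronin
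moduli (see \cite{IY}). Rib\'on \cite{Rib} extended the formal classification to every
$n$, allowing $f_{\varphi}$ to be non-reduced and to vanish on the whole fiber $y=0$.
We reprove his theorem in that generality.

Fix $0 \neq f \in R$ with $f(0)=f'(0)=0$, and let $\Df$ be the set of
up-diffeomorphisms such that $f_{\varphi}/f$ is a unit. A hypersurface is {\it fibered}
if it has an equation in $\Oy$. Only the ideal $(f)$ matters, so we may write
\[ f=Fgh, \qquad F \in \Oy, \quad g=\prod_{j=1}^{N} p_{j}, \quad
h=\prod_{j=1}^{N} p_{j}^{l_{j}-1}, \]
where the $p_{j}$ are irreducible, the $\gamma_{j}=\{p_{j}=0\}$ are the distinct
non-fibered components of $f=0$, and $l_{j} \geq 1$. A formal diffeomorphism is
{\it special} if it has the form $(x+k,y)$ with $k \in g\hat{R}$, that is, if it fixes the
parameters and is the identity on each $\gamma_{j}$.

We identify $w \in f^{-1}R$ with the {\it homological equation} $\alpha'=w$. The residues
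of $w\,dx$ on the fibers define a function $Res_{j}(w)$ on each $\gamma_{j}$. Put
\[ Fr(f)=\{ w \in f^{-1}R : Res_{j}(w) \equiv 0 \ \text{for all} \ j \}, \qquad
Sp(f)=\left\{ \left( \frac{\beta}{Fh} \right)' : \beta \in R \right\} . \]
These are the equations {\it free of residues} and the {\it special} equations.
To $\varphi \in \Df$ we attach
\[ w_{\varphi}=\frac{1}{f_{\varphi}\, L(f_{\varphi}')} \in f^{-1}R, \qquad
L(z)=\frac{\log (1+z)}{z}=1-\frac{z}{2}+\cdots . \]
The {\it residue functions} of $\varphi$ are the $Res_{j}(w_{\varphi})$. They agree with those
of \cite{Rib} (remark \ref{rem:same}) because of the following fact about the formal
vector field $\log \varphi$.

\begin{pro}
\label{pro:log}
Let $\varphi \neq Id$ be an up-diffeomorphism. Then $\log \varphi=v\px$ with
$v \equiv f_{\varphi} L(f_{\varphi}')$ modulo $f_{\varphi}^{2}\hat{R}$. In particular
$v/f_{\varphi}$ is a unit and $1/v-w_{\varphi} \in \hat{R}$.
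\end{pro}

\begin{pro}
\label{pro:crit}
Two elements $\varphi_{1},\varphi_{2}$ of $\Df$ are conjugated by a special formal
diffeomorphism if and only if $w_{\varphi_{1}}-w_{\varphi_{2}} \in Sp(f)$.
\end{pro}

This yields the main theorem of \cite{Rib}, which is theorems 1.1 and 5.1 there. We
include the description of the values of the invariant, \cite[lemma 5.6]{Rib}. All
numbers quoted from \cite{Rib} refer to the arXiv version.

\begin{teo}[Rib\'on]
\label{teo:main}
The residue functions and the space $Fr(f)/Sp(f)$ form a complete system of invariants
for special formal conjugation in $\Df$. More precisely:
\begin{enumerate}
\item The residue functions are meromorphic on the $\gamma_{j}$ and invariant under
special formal conjugation.
\item Let $\Df(\varphi)$ consist of the elements of $\Df$ with the same residue functions
as $\varphi \in \Df$. Two of them are conjugated by a special formal diffeomorphism if and
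only if they have the same image under
\[ Inv : \Df(\varphi) \to Fr(f)/Sp(f), \qquad
Inv(\tau)=w_{\tau}-w_{\varphi}+Sp(f). \]
\item Let $\ell(w)=(fw)(0)$. The map $Inv$ is onto, unless $\ell$ vanishes on $Sp(f)$ but
not on $Fr(f)$. In that case its image is the complement of the affine hyperplane
$\ell=-\ell(w_{\varphi})$. The image always spans $Fr(f)/Sp(f)$.
\end{enumerate}
\end{teo}

The proof in \cite{Rib} first shows that $\log \varphi$ converges to all orders along the
fixed points set. It treats the residue functions by ramifications, blow-ups and sheaf
cohomology. It then proves the conjugation criterion for convergent vector fields, and
reaches the general case through convergent normal forms and two limit arguments.
We need none of these steps. Proposition \ref{pro:log} is all that we use about the
logarithm. Both implications of the criterion come from the single identity
(\ref{equ:path}), applied directly to formal series. Invariance of the residues is then a
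consequence of the criterion. The proof is complete at the end of section \ref{sec:class}.

Several ingredients are due to others. The homological equation and the use of the path
method for this problem come from \cite{Rib}, and so does lemma \ref{lem:conv} with its
induction on the poles. The closest earlier simplification is
\cite[proposition 3.3]{Rib2}. There $L(f_{\varphi}')$ appears modulo the radical of
$(f_{\varphi})$, and is glued by flatness to a truncation of the logarithm along the multiple
components. We observe that it is already correct modulo $f_{\varphi}$. In one variable
$w_{\varphi}\,dx$ is the Buff form studied by Petersen and Zakeri \cite{PZ}. Klime\v{s} and
Rousseau \cite[lemmas 2.6 and 3.4]{KR} use the path method with formal flows, for vector
fields that do not vanish identically on $y=0$.

The last two sections are complements, not used for theorem \ref{teo:main}. Let
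$I \subset \Oy$ be the ideal generated by the coefficients of $h$ as a series in $x$. The
{\it evil set} $S(f)$ of \cite{Rib} is the union of the fibers contained in $h=0$, so it is
defined by $I$.

\begin{teo}
\label{teo:ext}
We have $Fr(f)/Sp(f) \cong {\rm Ext}^{2}_{\Oy}(\Oy/I,\Oy)$. This space is zero if and only if
$S(f)$ is empty or has codimension at least $3$. For $n=2$ its dimension is
$\dim_{\C} \Oy/I<\infty$.
\end{teo}

The sufficient condition for vanishing and the finiteness for $n=2$ are in \cite{Rib}.
The condition $f(x,0) \not\equiv 0$ is open and dense in the Krull topology and gives
$I=\Oy$, so we also recover \cite[theorem 1.2]{Rib}.

\begin{cor}
If $f(x,0) \not\equiv 0$, and hence for generic $f$, the residue functions alone classify
$\Df$ up to special formal conjugation.
\end{cor}

A separate statement, \cite[proposition 1.2 and theorem 6.1]{Rib}, asserts that formally
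conjugated up-diffeomorphisms always satisfy
\begin{equation}
\label{equ:red}
(\hat{\sigma} \circ \rho) \circ \varphi_{1}=\varphi_{2} \circ (\hat{\sigma} \circ \rho),
\quad \rho \ \text{analytic}, \quad \hat{\sigma} \ \text{special for} \ f_{\varphi_{2}} .
\end{equation}
It is quoted again in \cite[proposition 3.4]{Rib3}. This statement needs a hypothesis.

\begin{teo}
\label{teo:act}
Let $\varphi_{1},\varphi_{2} \neq Id$ be formally conjugated up-diffeomorphisms.
\begin{enumerate}
\item If no non-fibered component of $f_{\varphi_{1}}=0$ contains the fiber $y=0$, then
(\ref{equ:red}) has a solution. This hypothesis is generic, and is automatic for $n \leq 1$.
\item For every $n \geq 2$ there is such a pair, with convergent logarithms, for which
(\ref{equ:red}) has no solution.
\end{enumerate}
\end{teo}

\section{Notations and definitions}
\label{sec:not}
We denote by $\mm$ the maximal ideal of $\hat{R}$. We use freely that $R$ is factorial and
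that ideals of $\hat{R}$ are closed in the Krull topology. We also use that $\hat{R}$ is
faithfully flat over $R$ \cite[\S 8]{Mat}, in two ways. First, $J\hat{R} \cap R=J$ for every
ideal $J$ of $R$, so a formal series that is a quotient of convergent series converges.
Second, if $p,d \in R$ are coprime, then $d$ is not a zero divisor modulo $p\hat{R}$.

An irreducible $p \in R$ divides $p'$ only if $p=0$ is fibered, since $p'=ap$ makes
$p\exp(-\int_{0}^{x}a)$ independent of $x$. Thus $p_{j}$ does not divide $p_{j}'$.

Let $\hat{Sp}(f)$ be the space of derivatives $(\beta/(Fh))'$ with $\beta \in \hat{R}$.
Since $gh'/h \in R$, we have
\[ F^{-1}R \subset Sp(f) \subset f^{-1}R, \qquad
F^{-1}\hat{R} \subset \hat{Sp}(f) \subset f^{-1}\hat{R} . \]
For a formal diffeomorphism $\rho=(r(x,y),\eta(y))$ we write $\rho^{*}w=(w \circ \rho)\,r'$.
This is the pull-back of $w\,dx$ along the fibers.

\section{The logarithm along the fixed points set}
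We recall the classical definition (see \cite[\S 3]{IY}). If $\varphi$ is unipotent, the
operator $\Delta a=a \circ \varphi-a$ is nilpotent on each $\hat{R}/\mm^{k}$. The series
\[ \log \varphi=\sum_{k \geq 1} \frac{(-1)^{k-1}}{k} \Delta^{k} \]
is the unique formal vector field with nilpotent linear part whose exponential is $\varphi$.
For an up-diffeomorphism $\Delta y=0$, so $\log \varphi=v\px$.

\begin{proof}[Proof of proposition \ref{pro:log}]
For every $a \in \hat{R}$, Taylor's formula gives
\[ \Delta(af_{\varphi}) \equiv (af_{\varphi})'f_{\varphi} \equiv af_{\varphi}f_{\varphi}'
\pmod{f_{\varphi}^{2}} . \]
Since $\Delta x=f_{\varphi}$, induction gives
$\Delta^{k}x \equiv f_{\varphi}(f_{\varphi}')^{k-1}$ modulo $f_{\varphi}^{2}$. Summing over $k$
we obtain $v \equiv f_{\varphi}L(f_{\varphi}')$. The remaining assertions follow because
$L(f_{\varphi}')$ is a unit.
\end{proof}

Let $\varphi_{1},\varphi_{2} \neq Id$ have logarithms $v_{1}\px$ and $v_{2}\px$. A formal
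diffeomorphism $\rho=(r,\eta)$ conjugates $\varphi_{1}$ to $\varphi_{2}$ exactly when it
conjugates their logarithms, that is, when $v_{1}\eta'=0$ and $v_{1}r'=v_{2} \circ \rho$.
Hence
\begin{equation}
\label{equ:conj}
\rho \circ \varphi_{1}=\varphi_{2} \circ \rho \iff
\eta'=0 \ \text{ and } \ \rho^{*}(1/v_{2})=1/v_{1} .
\end{equation}

\section{Formal classification}
\label{sec:class}
\subsection{The residue functions}
Let $w \in f^{-1}R$. At a point $P \in \gamma_{j}$ where $Fg' \neq 0$, the function $p_{j}$ is a
coordinate on the fiber. The residue of $w\,dx$ at $P$ is therefore the value at $P$ of
\begin{equation}
\label{equ:res}
\frac{1}{(l_{j}-1)!} \left( \frac{1}{p_{j}'}\,\px \right)^{l_{j}-1}
\left( \frac{p_{j}^{l_{j}}\,w}{p_{j}'} \right) .
\end{equation}
This is a quotient of elements of $R$ whose denominator is prime to $p_{j}$. So
$Res_{j}(w)$ is a meromorphic function on $\gamma_{j}$. It is $\Oy$-linear in $w$. Derivatives
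have no residues, so $Sp(f) \subset Fr(f)$.

\begin{rem}
\label{rem:same}
\rm Our definitions agree with those of \cite{Rib}. There the residue functions are those of
$dx/(uf)$, for any $u \in R$ with $uf \equiv v$ modulo $f^{2}$. By proposition \ref{pro:log},
$1/(uf)-w_{\varphi} \in R$. Next, an equation is called free of residues there if $Fw\,dx$
has zero residue at every point of every fiber not contained in $g=0$. This follows from
$Res_{j}(w) \equiv 0$ for all $j$. Indeed, the integral of $Fw\,dx$ on a small circle around
such a point is continuous in $y$, and for generic $y$ it is $2\pi i F$ times a sum of values
of the functions (\ref{equ:res}). The converse is clear.
\end{rem}

\subsection{The homological equation}
For a convergent equation, it does not matter whether special solutions are required to
converge.

\begin{lem}
\label{lem:conv}
We have $\hat{Sp}(f) \cap f^{-1}R=Sp(f)$.
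\end{lem}
\begin{proof}
Suppose $w=(\beta/(Fq))' \in f^{-1}R$, where $\beta \in \hat{R}$ and $q \in R$ divides $h$. We
prove that $w \in Sp(f)$ by induction on the number of irreducible factors of $q$, counted
with multiplicity. If $q$ is a unit, then $Fw \in R$ and we are done.

Otherwise let $p=p_{j}$ divide $q$ exactly $m \geq 1$ times. The series $d=gq'/q \in R$ is
congruent to $mp'g/p$ modulo $p$, so it is prime to $p$. The formal series
$Fgqw=g\beta'-d\beta$ is a quotient of convergent series. It therefore lies in
$(p,d)\hat{R} \cap R=(p,d)R$. So there is $b \in R$ with $d(\beta-b) \in p\hat{R}$, and then
$\beta-b \in p\hat{R}$. Now apply the induction hypothesis to $w-(b/(Fq))'$, with $q/p$ in
place of $q$.
\end{proof}

\subsection{The conjugation criterion}
\begin{pro}
\label{pro:path}
Suppose that $fw_{1}$ and $fw_{2}$ are units of $\hat{R}$. There is a special formal
diffeomorphism $\sigma$ with $\sigma^{*}w_{2}=w_{1}$ if and only if
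$w_{1}-w_{2} \in \hat{Sp}(f)$.
\end{pro}
\begin{proof}
By a {\it family} we mean a formal series whose coefficients are smooth functions of
$t \in [0,1]$. Families are differentiated and integrated coefficientwise. If $f$ divides a
family for each $t$, the quotient is a family, as one sees by solving for its homogeneous
parts in turn.

Let $\sigma_{t}$ be a family of special diffeomorphisms. By Taylor's formula $p_{j}$ divides
$p_{j} \circ \sigma_{t}$, so $f$ divides $f \circ \sigma_{t}$. The quotient is a unit, since both
series have the same order. Thus if $f\omega_{t}$ is a family, so is
$f \cdot (\omega_{t} \circ \sigma_{t})$. The chain rule gives
\begin{equation}
\label{equ:path}
\partial_{t}(\sigma_{t}^{*}\omega_{t})=\sigma_{t}^{*}(\partial_{t}\omega_{t})+
\big( \partial_{t}(x \circ \sigma_{t}) \cdot (\omega_{t} \circ \sigma_{t}) \big)' .
\end{equation}
Below, $\lambda(t)$ is a smooth path from $0$ to $1$ in $\C$. It can be chosen to avoid any
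given point other than $0$ and $1$.

Suppose $\sigma^{*}w_{2}=w_{1}$, with $\sigma=(x+k,y)$ and $k \in g\hat{R}$. Choose $\lambda$ so
that $1+\lambda k'(0)$ never vanishes. Take $\sigma_{t}=(x+\lambda k,y)$ and $\omega_{t}=w_{2}$.
Integrating (\ref{equ:path}) gives
\[ w_{1}-w_{2}=\left( k \int_{0}^{1} \dot{\lambda} \cdot (w_{2} \circ \sigma_{t})\,dt \right)' . \]
The expression in brackets lies in $gf^{-1}\hat{R}=(Fh)^{-1}\hat{R}$, as required.

Conversely, suppose $w_{1}-w_{2}=\alpha'$ with $\alpha=\beta g/f$ and $\beta \in \hat{R}$. We may
assume $\beta g \in \mm$: this is automatic if $N \geq 1$, and if $N=0$ then $f=F$ and we can
subtract $\beta(0)$ from $\beta$. Take $\omega_{t}=(1-\lambda)w_{1}+\lambda w_{2}$, choosing
$\lambda$ so that $f\omega_{t}$ is always a unit. Then
\[ \xi_{t}=\dot{\lambda}\,\alpha/\omega_{t} \in g\hat{R} \cap \mm . \]
Let $\sigma_{t}$ be the formal flow of $\xi_{t}\px$. It is defined by $\sigma_{0}=Id$ and
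\[ \partial_{t}(a \circ \sigma_{t})=(\xi_{t}a') \circ \sigma_{t} \qquad (a \in \hat{R}). \]
It exists on all of $[0,1]$ because, on each $\hat{R}/\mm^{i}$, this is a linear differential
equation for the operator $a \mapsto a \circ \sigma_{t}$. The solution is an algebra automorphism
since $\xi_{t}\px$ is a derivation. This derivation kills $y$ and induces zero on each
$\hat{R}/(g\hat{R}+\mm^{i})$, so $\sigma_{t}$ is special. Now (\ref{equ:path}) reads
\[ \partial_{t}(\sigma_{t}^{*}\omega_{t})=
-\dot{\lambda}\,\sigma_{t}^{*}(\alpha')+\dot{\lambda}\,(\alpha \circ \sigma_{t})'=0 . \]
Hence $\sigma_{1}^{*}w_{2}=w_{1}$.
\end{proof}

\subsection{Proof of the classification theorem}
\begin{proof}[Proof of proposition \ref{pro:crit}]
By (\ref{equ:conj}) and proposition \ref{pro:path}, a special conjugation exists if and only
if $1/v_{1}-1/v_{2} \in \hat{Sp}(f)$. By proposition \ref{pro:log} and the inclusion
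$\hat{R} \subset \hat{Sp}(f)$, this means $w_{\varphi_{1}}-w_{\varphi_{2}} \in \hat{Sp}(f)$. Lemma
\ref{lem:conv} replaces $\hat{Sp}(f)$ with $Sp(f)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:main}]
Items (1) and (2) follow at once from formula (\ref{equ:res}), proposition \ref{pro:crit} and
the inclusion $Sp(f) \subset Fr(f)$.

For (3), we claim that a class of $Fr(f)/Sp(f)$ is attained if and only if it contains some
$w$ with $\ell(w_{\varphi}+w) \neq 0$. This is necessary because $\ell(w_{\tau}) \neq 0$ for all
$\tau \in \Df$. Given such a $w$, the series $v=1/(w_{\varphi}+w)$ is $f$ times a convergent
unit. Proposition \ref{pro:log} shows that $\tau=\exp(v\px)$ lies in $\Df$ and that
$w_{\tau}-w_{\varphi}-w \in R \subset Sp(f)$. This proves the claim.

If $\ell$ vanishes on $Fr(f)$, or does not vanish on $Sp(f)$, every class contains such a $w$.
Otherwise $\ell$ induces a non-zero linear form on the quotient, and the classes missed are
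exactly those with $\ell=-\ell(w_{\varphi})$.
\end{proof}

\section{The non-residual invariants}
The definitions of $Fr$ and $Sp$ make sense for every non-zero series. Multiplication by $F$
identifies $Fr(f)/Sp(f)$ with $Fr(gh)/Sp(gh)$, so in this section we assume $F=1$. We note
that a series in $R$ whose coefficients lie in an ideal $J \subset \Oy$ belongs to
$J\hat{R} \cap R=JR$.

The next lemma sharpens \cite[proposition 5.3]{Rib}. Its proof is that of
\cite[lemma 5.2]{Rib}, with a moving base point.

\begin{lem}
\label{lem:ann}
We have $I \cdot Fr(f) \subset Sp(f)$.
\end{lem}
\begin{proof}
Let $w \in Fr(f)$. On a small polydisk in the variables $(x,c,y)$, away from the hypersurface
$g(x,y)g(c,y)=0$, define
\[ G(x,c,y)=h(x,y)\,h(c,y) \int_{c}^{x} w(\xi,y)\,d\xi . \]
By remark \ref{rem:same} the integral does not depend on the path, so $G$ is holomorphic there.

Consider a point where $p_{j}(x,y)=0$, $g'(x,y) \neq 0$ and $g(c,y) \neq 0$. Integrating the
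Laurent series in the coordinate $p_{j}$ shows that the integral has a pole of order at most
$l_{j}-1$. So $G$ extends holomorphically across that point. The same holds with $x$ and $c$
exchanged. The remaining points form a set of codimension at least $2$, because $g$ is prime to
$g'$ and $g(x,y)$ is prime to $g(c,y)$. By Riemann's extension theorem $G \in \C\{x,c,y\}$.

Finally, compare the coefficients of the powers of $c$ in $(G/h)'=h(c,y)\,w$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:ext}]
If $I=\Oy$, lemma \ref{lem:ann} gives the result. Suppose $I \neq \Oy$. Since $h$ has no fibered
factor, $I$ has height at least $2$ and contains coprime elements $a_{1},a_{2}$. Let
$J=(a_{1},a_{2})$.

Differentiation raises the order of a pole along $\gamma_{j}$. So if $\beta \in R$ and
$(\beta/h)'=0$, then $\beta/h \in \Oy$. Given $w \in Fr(f)$, lemma \ref{lem:ann} provides
$\beta_{i} \in R$, unique modulo $h\Oy$, with $a_{i}w=(\beta_{i}/h)'$. Then
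\begin{equation}
\label{equ:koszul}
a_{2}\beta_{1}-a_{1}\beta_{2}=eh \quad \text{for some} \ e \in \Oy .
\end{equation}
Comparing coefficients gives $eI \subset J$. Thus $w \mapsto e$ is a well defined linear map
$Fr(f) \to (J:I)/J$.

Its kernel is $Sp(f)$. Indeed, if $w=(\beta/h)'$ we can take $\beta_{i}=a_{i}\beta$ and $e=0$.
If $e \in J$ we can modify the $\beta_{i}$ so that $e=0$. Then $a_{1}$ divides $\beta_{1}$, and
$w \in Sp(f)$.

The map is onto. If $eI \subset J$ then $eh \in JR$, so (\ref{equ:koszul}) holds for some
$\beta_{i} \in R$. Hence $a_{2}(\beta_{1}/h)'=a_{1}(\beta_{2}/h)'$. By coprimality
$w=(\beta_{1}/h)'/a_{1}$ lies in $f^{-1}R$. It is free of residues and it maps to $e$.

As $a_{1},a_{2}$ is a regular sequence in $I$, we have
\[ (J:I)/J={\rm Hom}_{\Oy}(\Oy/I,\Oy/J) \cong {\rm Ext}^{2}_{\Oy}(\Oy/I,\Oy). \]
This module vanishes exactly when $I$ has height at least $3$ \cite[\S 1.2 and \S 2.1]{BH}. For
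$n=2$ the ring $\Oy/J$ is Artinian and Gorenstein, so ${\rm Hom}(\cdot,\Oy/J)$ preserves the
length of its finite modules \cite[\S 3.2]{BH}.
\end{proof}

For example, $f=(x_{2}-xx_{1})^{l}$ gives $I=(x_{1},x_{2})^{l-1}$. When $n=2$ there are
exactly $l(l-1)/2$ non-residual invariants. When $l=2$ we get
$Fr(f)/Sp(f) \cong \C\{x_{3},\hdots,x_{n}\}$, as in \cite{Rib}.

\section{Convergent actions}
Artin's theorem \cite{Art} states that a formal solution $z(y)$, with $z(0)=0$, of a system of
convergent equations $E(y,z)=0$ can be approximated to any order by convergent solutions. In
\cite[proposition 6.2]{Rib} it is applied to a system where some unknowns depend on $x$ and
others are required not to. Approximation under such constraints can fail, by an example of
Gabrielov \cite{Gab} (see also \cite{ACHK}). Under the hypothesis of theorem \ref{teo:act}(1),
Weierstrass division eliminates $x$ and the strategy of \cite{Rib} goes through.

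\subsection{The generic case}
\begin{proof}[Proof of theorem \ref{teo:act}(1)]
For $n=1$ a component containing the fiber $y=0$ is that fiber, so the hypothesis is automatic.
For $n=0$ it follows from $f_{\varphi_{1}} \neq 0$.

Let $\hat{\rho}=(\hat{r},\hat{\eta})$ be a formal conjugation. By (\ref{equ:conj}), $\hat{\eta}$
depends only on $y$, and $f_{\varphi_{2}} \circ \hat{\rho}$ is a unit times $f_{\varphi_{1}}$. The
ideal of coefficients of $a \in \hat{R}$ is the smallest ideal $J \subset \C[[y]]$ with
$a \in J\hat{R}$. So $\hat{\eta}$ identifies the ideals of coefficients of the two series. The
first is principal by hypothesis. Hence so is the second, and it is generated by one of the
coefficients. By Weierstrass preparation we can write
\[ w_{\varphi_{i}}=\frac{W_{i}}{F_{i}P_{i}} \qquad (i=1,2), \]
where $W_{i} \in R$ is a unit, $F_{i} \in \Oy$, and $P_{i}$ is a Weierstrass polynomial in $x$.
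Moreover $F_{2} \circ \hat{\eta}=\hat{e}F_{1}$ for a unit $\hat{e} \in \C[[y]]$, and
$(P_{2} \circ \hat{\rho})/P_{1}$ is a unit.

By proposition \ref{pro:log}, $\hat{\rho}^{*}w_{\varphi_{2}}-w_{\varphi_{1}} \in \hat{R}$. It
follows that $(\hat{e},\hat{r},\hat{\eta})$ solves the following system, where $\rho=(r,\eta)$:
\begin{equation}
\label{equ:sys}
F_{2} \circ \eta=eF_{1}, \qquad
P_{1}\,r'\,(W_{2} \circ \rho) \equiv e\,W_{1}\,(P_{2} \circ \rho) \pmod{P_{1}^{2}} .
\end{equation}

Let $k=\deg P_{1}$. If $k=0$, the congruence is void and we take $r=x$. If $k \geq 1$, the
congruence depends only on $r$ modulo $P_{1}^{2}$. So we may replace $\hat{r}$ with its
Weierstrass remainder $\sum_{i<2k} \hat{r}_{i}(y)x^{i}$, which has the same linear part. Regard
$e$, $\eta$ and the $r_{i}$ as independent variables near their values at the origin, and divide
the difference of the two sides of the congruence by $P_{1}^{2}$. The remainder has $2k$
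convergent coefficients. By uniqueness of division, the congruence is equivalent to their
vanishing after substitution.

In both cases (\ref{equ:sys}) is now a convergent system for unknown series in $y$ alone.
Artin's theorem gives a convergent solution with the same $1$-jet. In particular $\rho$ is an
analytic diffeomorphism and $e$ is a unit.

By (\ref{equ:sys}), $(P_{2} \circ \rho)/P_{1}$ is a unit and
$\rho^{*}w_{\varphi_{2}}-w_{\varphi_{1}} \in F_{1}^{-1}R$. Hence
$\rho^{*}(1/v_{2})-1/v_{1} \in F_{1}^{-1}\hat{R} \subset \hat{Sp}(F_{1}P_{1})$. Proposition
\ref{pro:path} gives $\tau$, special for $f_{\varphi_{1}}$, such that $\rho \circ \tau$
conjugates $\varphi_{1}$ to $\varphi_{2}$. Since $\rho$ matches the non-fibered components of the
two fixed points sets, $\hat{\sigma}=\rho \circ \tau \circ \rho^{-1}$ is special for
$f_{\varphi_{2}}$.
\end{proof}

\subsection{A counterexample}
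We adapt Gabrielov's construction, which Shiota \cite{Shi} used in a similar way for the
right-left equivalence of maps. Let $n \geq 2$, and write $y=(s,t,z)$ with $z \in \C^{n-2}$. Put
$q=sx-t$. A bar denotes restriction to $q=0$, that is, the substitution $t=sx$.

For $d \geq 1$, repeated integration by parts gives Hermite's classical identity
\[ x^{2d+1} \int_{0}^{1} \theta^{d}(1-\theta)^{d}e^{\theta x}\,d\theta=A_{d}(x)+B_{d}(x)e^{x}, \]
where $A_{d},B_{d}$ are polynomials of degree at most $d$ and $|A_{d}(0)|=(2d)!$. Define
\[ a=\sum_{d \geq 1} s^{d}A_{d}(t/s), \qquad b=\sum_{d \geq 1} s^{d}B_{d}(t/s), \qquad
H=\bar{a}+\bar{b}\,e^{x} . \]
Then $a,b \in \C[[s,t]]$, and $a$ diverges because $a(s,0)$ does. On the other hand $H(x,s)$
converges, since its $d$-th term is bounded by $|s|^{d}|x|^{2d+1}e^{|x|}$.

\begin{proof}[Proof of theorem \ref{teo:act}(2)]
Let $\varphi_{i}=\exp(v_{i}\px)$, where
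\[ v_{1}=q\,(1+se^{x}+sH), \qquad v_{2}=q\,(1+se^{x}). \]
These are up-diffeomorphisms in ${\mathcal D}_{q}$ with convergent logarithms.

They are formally conjugated. Put $\delta=\log(1+b)-2\log(1+sa)$ and
\[ \rho_{0}=\big( x+\delta,\ s(1+sa),\ (1+sa)(t+s\delta),\ z \big). \]
Then $q \circ \rho_{0}=(1+sa)q$, and so
\[ v_{2} \circ \rho_{0}=q\,\big( 1+sa+s(1+b)e^{x} \big) \equiv v_{1} \pmod{q^{2}} . \]
Hence $\rho_{0}^{*}(1/v_{2})-1/v_{1} \in \hat{R}$. Proposition \ref{pro:path} and
(\ref{equ:conj}) provide a formal conjugation.

Now let $\rho=(r,S,T,Z)$ be any formal conjugation. We show that $S$ diverges. This excludes
(\ref{equ:red}), where the parameter components of the conjugation converge.

By (\ref{equ:conj}), $S$ and $T$ do not depend on $x$, and $v_{1}r'=v_{2} \circ \rho$. Restricting
this equation and its $x$-derivative to $q=0$ gives
\[ \bar{T}=\bar{S}\,\bar{r}, \qquad \bar{S}\,(1+\bar{S}e^{\bar{r}})=s\,(1+se^{x}+sH). \]
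Thus $\bar{S}=s\Sigma$, where
\begin{equation}
\label{equ:exp}
\Sigma+s\Sigma^{2}e^{\bar{r}}=1+s\bar{a}+s(1+\bar{b})\,e^{x} .
\end{equation}

The restriction of any series in $(s,t,z)$ lies in the ring ${\mathcal B}=\C[x][[s,z]]$. So
$\Sigma \in {\mathcal B}$. It is a unit of ${\mathcal B}$, since $\Sigma \equiv 1$ modulo $s$ by
(\ref{equ:exp}). Therefore $\bar{r}=(\bar{T}/s)/\Sigma \in {\mathcal B}$. At $s=0$, $z=0$ the
series $\bar{r}$ equals $\partial_{s}T(0)+x\,\partial_{t}T(0)$, and it also equals $r(x,0)$. Hence
it equals $cx$ with $c=r'(0) \neq 0$. It follows that $e^{\bar{r}} \in e^{cx}{\mathcal B}$.

Equation (\ref{equ:exp}) now gives
\[ \Sigma-1-s\bar{a} \in e^{x}{\mathcal B}+e^{cx}{\mathcal B}. \]
Take the coefficient of any monomial in $(s,z)$. Distinct exponentials are linearly independent
over $\C[x]$, so a polynomial lying in $e^{x}\C[x]+e^{cx}\C[x]$ is zero. Hence
$\Sigma=1+s\bar{a}$. Restriction is injective on $\C[[s,t,z]]$, since it sends distinct monomials
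to distinct monomials. We conclude that $S=s+s^{2}a$, which diverges.
\end{proof}

\end{document}
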